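\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Turning Bosons into Anyons:\\ Local Operators, Rational Statistics\\ and the Number of Oscillator Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one harmonic oscillator on each site of a planar lattice, we construct creation, annihilation and nearest-neighbor hopping operators for particles with a maximum occupation $m$ and an exchange phase $e^{i\theta}$. Any $m$ can be combined with any root of unity. If the phase has order $q$, the construction uses $(m+1)q$ levels per site on the square lattice. We prove that this is the exact minimum when each hopping operator is a product of one-site operators. For arbitrary hopping operators of range $r$ on sites with $D$ levels, we prove that $(r+1)^2\log D$ must grow like $\log q$, and that this is enough. Anyons on arbitrarily large lattices can thus be made locally out of finitely many bosonic levels if and only if $\theta/\pi$ is rational.
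\end{abstract}
\maketitle

In 1991 Haldane classified particles by the rate $g$ at which they use up one-particle states \cite{Hal}. Karabali and Nair sought an operator form of this idea by imposing $\tilde a^{m+1}=0$, so that $g=1/m$ and a state closes once it holds $m$ particles \cite{KN}, as in Gentile's statistics \cite{Gen}. Speliotopoulos then built such operators from a single oscillator \cite{Spe}. He used $B_m=\exp[2\pi iN/(m+1)]$ to cut the bosonic Hilbert space into blocks of $m+1$ levels, each a $g$-on Fock space, and he read the eigenvalues of $B_m$ as anyonic phases. With only one mode, however, no particles are ever exchanged.

Many-mode operators with a true exchange phase can be made with Jordan--Wigner strings \cite{Fra}. Examples are the Fock parafermions of Cobanera and Ortiz \cite{CO} and the recent chain of Bhasin, Sen and Das \cite{BSD}. In two dimensions the strings make hopping nonlocal. For fermions they can be removed by adding local degrees of freedom and constraints \cite{BK,VC,CKR,Set}, at the price of long-range entanglement \cite{Gua}. For anyons with a finite fusion group, local string operators are known from qudit honeycomb models and subsystem codes \cite{Bar,Ell}.

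Less is known about what such constructions must cost. Statistics is rational if there are finitely many anyon types \cite{Vaf}. The number of types is finite under the entanglement bootstrap axioms \cite{SKK}, and it bounds the topological entanglement entropy from below \cite{Kim,Lev}. To our knowledge the smallest local dimension needed for a given exchange phase has not been determined.

In this letter we shall turn the blocks of Ref.~\cite{Spe} into true anyons with nearest-neighbor hopping, by using the label of the block as a gauge field. We shall then prove matching lower bounds on the number of levels. These bounds assume no energy gap, translation invariance, Pauli structure or finite set of anyon types.

We begin by defining the particles. Let $G$ be a finite connected graph drawn in the plane with straight, non-crossing edges. One further edge, the {\it lead}, runs from a boundary site $x_0$ to infinity and lets particles enter and leave. Terms referring to its missing endpoint are omitted below. The particles at a site $z$ are parked at a point $z^*$, displaced infinitesimally from $z$ in a fixed direction which is not that of an edge. The $k_z$ edges at $z$ are numbered counterclockwise from this direction, as in Ref.~\cite{FR}.

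For an edge $e$ directed from $y$ to $x$, put $\partial e=\delta_x-\delta_y$, and let $\Delta_e(z)$ be the signed angle which $e$ subtends at $z^*$. The usual flux attachment \cite{Fra} gives the unitary operators
\begin{align}
\tau_e|\eta\rangle&=\sigma_e(\eta)\,|\eta+\partial e\rangle,\nonumber\\
\sigma_e(\eta)&=\exp\Big(\frac{i\theta}{\pi}\sum_z(\eta-\delta_y)_z\,\Delta_e(z)\Big),
\label{tau}
\end{align}
where for the moment the occupations $\eta_z$ range over all integers. Reversing $e$ inverts $\tau_e$. With $\omega=e^{i\theta}$, a particle carried counterclockwise around a simple cycle acquires a factor $\omega^2$ for every other particle parked inside.

The operators of disjoint edges commute, while
\begin{equation}
\tau_e\tau_f=\omega\,\tau_f\tau_e
\label{com}
\end{equation}
if $e$ and $f$ leave the same site and $e$ precedes $f$. Indeed, the commutation angle is $\theta/\pi$ times $\Delta_e(\partial f)-\Delta_f(\partial e)$, with $\Delta$ extended linearly. For disjoint edges this vanishes, because $\arg(u-v)$ has a continuous branch for $u\in e$, $v\in f$. Otherwise let $e$ go from $y$ to $x$ and $f$ from $y$ to $x'$, at a counterclockwise angle $\beta\in(0,2\pi)$ from $e$. Then $\Delta_f(y)-\Delta_e(y)=\beta$, and the angle sum of the triangle $yxx'$ gives $\Delta_e(x')-\Delta_f(x)=\pi-\beta$. The total is $\pi$.

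For three edges $1<i<j$ leaving one site, eq.~(\ref{com}) gives
\begin{equation}
\tau_i\tau_j^{-1}\tau_1\tau_i^{-1}\tau_j\tau_1^{-1}=\omega^{-1}.
\label{T}
\end{equation}
This is the T-junction process of Levin and Wen \cite{LW}, which exchanges two particles clockwise.

We now fix $m\ge1$. The Fock space $\cal F$ is spanned by the $|\eta\rangle$ with $0\le\eta_z\le m$, and has number operators $n_z$. The hopping operators are
\begin{equation}
t_e|\eta\rangle=\sqrt{(\eta_x+1)\eta_y}\;\tau_e|\eta\rangle,
\end{equation}
where the right side is replaced by zero if it is not in $\cal F$. Through $\sigma_e$ they depend on all sites.

An {\it encoding} consists of Hilbert spaces ${\cal H}_z$, an isometry $V:{\cal F}\to\bigotimes_z{\cal H}_z$, and bounded operators $\hat n_z$ and $\hat t_e$ such that $\hat n_z$ acts on ${\cal H}_z$ and
\begin{equation}
\hat n_zV=Vn_z,\quad \hat t_eV=Vt_e,\quad \hat t_e^\dagger V=Vt_e^\dagger.
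\label{enc}
\end{equation}
It has {\it range} $r$ if $\hat t_e$ acts only on sites within distance $r$ of an endpoint of $e$. On the square lattice we use the maximum norm. Range zero means that $\hat t_e$ acts on the two endpoints alone. The encoding is {\it bilinear} if, in addition, $\hat t_e$ is a product of one operator on each endpoint. Throughout, $q$ is the order of $\omega$ and
\begin{equation}
d_z=\lfloor(k_z-1)/2\rfloor .
\end{equation}

{\it (I) If $q$ is finite, there is a bilinear encoding with $\dim{\cal H}_z=(m+1)q^{d_z}$ at every site.}

Consider one site, and write its oscillator levels as $|n+(m+1)s\rangle$ with $0\le n\le m$. Let $b$ lower $n$ with amplitude $\sqrt n$ at fixed $s$, and let $\hat n=b^\dagger b$. Apart from the normalization of its matrix elements, $b$ is the $g$-on operator of Ref.~\cite{Spe}, where $s$ labels the possible ground states. We keep $q^d$ values of $s$ and regard them as $d$ qudits. On these we need unitaries $u_2,\dots,u_k$ with
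\begin{equation}
u_iu_j=\omega\,u_ju_i\qquad(i<j).
\label{u}
\end{equation}

For $k=2$ we take $u_2=1$. For $k=3$ or $4$ we take them from the list $Z,ZX,X$, where $Z$ and $X$ are the clock and shift operators with $ZX=\omega XZ$. For general $k$, suppose that we have such a list on $d-1$ qudits. Replace each member $u$ by $ZX\otimes u$, put $Z\otimes1$ first and put $X\otimes1$ last. This gives $2d+1\ge k-1$ operators obeying eq.~(\ref{u}).

We then attach to each edge at the site its own annihilation operator,
\begin{equation}
c_1=b,\qquad c_j=b\,\omega^{\hat n}u_j\quad(2\le j\le k).
\label{c}
\end{equation}
Since $b\,\omega^{\hat n}=\omega\,\omega^{\hat n}b$, we have $c_ic_j=\omega c_jc_i$ for all $i<j$. Operators on different sites commute. We claim that
\begin{equation}
\hat t_e=\lambda_e\,c_{x,e}^\dagger\,c_{y,e}
\label{hop}
\end{equation}
is an encoding for suitable constant phases $\lambda_e$.

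To see this, let the occupations again range over all integers, and replace $b$ in eq.~(\ref{c}) by the unitary lowering operator. Then $c_{x,e}^\dagger c_{y,e}$ becomes a unitary $T_e$, and the $T_e$ have exactly the commutation relations of the $\tau_e$. Both shift $\eta$ by $\partial e$. The commutation phases therefore cancel in
\begin{equation}
M_e=T_e\,\sigma_e(\hat n)^{-1},
\end{equation}
and the $M_e$ commute with one another. For an integer combination $\xi$ of oriented edges, put $M^\xi=\prod_eM_e^{\xi_e}$. It shifts $\eta$ by $\partial\xi$.

Choose a spanning tree containing the lead. Each remaining edge $e$ closes one cycle, and these cycles form a basis of the $\xi$ with $\partial\xi=0$. Their operators $M^\xi$ preserve the finite-dimensional space of states with $\eta=0$, and so have a common unit eigenvector $v$ there. Multiplying each non-tree $T_e$ by a phase $\lambda_e$, we can make all the eigenvalues equal to one. Because of the lead, every $\eta$ equals $\partial\xi$ for some $\xi$, and
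\begin{equation}
V|\eta\rangle=M^\xi v
\label{V}
\end{equation}
does not depend on the choice of $\xi$. Different $\eta$ give orthogonal vectors, and $T_eV=V\tau_e$ by construction. Restoring the amplitudes and restricting to $0\le\eta_z\le m$ gives eq.~(\ref{enc}). This proves (I).

The creation and annihilation operators follow at once. Let $\tilde a_x$ be $\sqrt{\hat n_x}$ followed by the $T_e$ along the tree path from $x$ to infinity. It is a product of one-site operators, and it changes only the occupation of $x$. Two such paths fail to commute only at the site where they merge, so that
\begin{equation}
\tilde a_x^\dagger\tilde a_x=\hat n_x,\quad \tilde a_x^{m+1}=0,\quad
\tilde a_x\tilde a_y=\omega^{\pm1}\tilde a_y\tilde a_x\quad(x\ne y).
\end{equation}

The constraints defining $V$ are also local. If $\xi$ bounds a face, then $P=M^\xi$ acts only on the sites of that face, since the product of the $\sigma_e$ around it involves only particles parked inside. The operators $P$ commute with each other and with every $\hat n_z$ and $\hat t_e$. Face boundaries generate all cycles, so the ground space of $\sum(2-P-P^\dagger)$ is a direct sum of copies of $\cal F$.

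For $m=1$ and $\omega=-1$, eq.~(\ref{hop}) is essentially the generalized superfast encoding of Setia {\it et al.} \cite{Set}. On trivalent graphs its qudit part is essentially the string algebra of Refs.~\cite{Bar,Ell}. We show next that it cannot be improved.

{\it (II) Let $x\ne x_0$ be a site whose removal leaves $G$ connected. If $q$ is finite, every bilinear encoding has $\dim{\cal H}_x\ge(m+1)q^{d_x}$. If $q$ is infinite and $k_x\ge3$, there is no bilinear encoding, even with infinite-dimensional sites.}

We first make an observation valid for any encoding. Suppose that $t_e|\eta\rangle=\mu\tau_e|\eta\rangle$ with $\mu>0$, and put $\psi=V|\eta\rangle$, $\psi'=V\tau_e|\eta\rangle$. Then $\hat t_e\psi=\mu\psi'$ and $\hat t_e^\dagger\psi'=\mu\psi$. The polar decomposition $\hat t_e=U_e|\hat t_e|$ therefore gives
\begin{equation}
U_e\psi=\psi',\qquad U_e^\dagger\psi'=\psi.
\label{pol}
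\end{equation}
In particular, $\psi$ and $\psi'$ have the same reduced state on the sites where $\hat t_e$ does not act.

For $k_x\le2$, (II) follows from the $m+1$ eigenvalues of $\hat n_x$. Let $k=k_x\ge3$, and consider the states with $m+1$ particles in all. Any two such configurations with the same $\eta_x=n$ are joined by hops which avoid $x$. They thus have the same reduced state $\rho_n$ on $x$. Let $E_n$ be the eigenspace of $\rho_n$ for its largest eigenvalue. It is finite dimensional, and $\hat n_x=n$ on it.

By bilinearity, the hop into $x$ from its $j$th neighbor has polar part $h_j=Y_j\otimes Y_j'$, with partial isometries $Y_j$ on $x$ and $Y'_j$ on the neighbor. By eq.~(\ref{pol}), $Y_j$ is isometric on the support of $\rho_n$ and $Y_j\rho_nY_j^\dagger=\rho_{n+1}$ for $n<m$. Hence $Y_j$ maps $E_n$ unitarily onto $E_{n+1}$, and all the $E_n$ have the same dimension.

Now take $1<i<j$, and put $m$ particles on neighbor $1$ and one on neighbor $i$. By eq.~(\ref{T}), the operator $h_i^\dagger h_jh_1^\dagger h_ih_j^\dagger h_1$ multiplies this state by $\omega^{-1}$. Its factor on each neighbor is $Y'^\dagger Y'$ or $Y'Y'^\dagger$, which is a projection. The state lies in the range of these projections and so is fixed by them. Consequently
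\begin{equation}
Y_i^\dagger Y_jY_1^\dagger Y_iY_j^\dagger Y_1=\omega^{-1}
\end{equation}
on the whole support of $\rho_0$. For the unitaries $w_j=Y_j^\dagger Y_1$ on $E_0$ this says that $w_iw_j=\omega w_jw_i$. The algebra of eq.~(\ref{u}) is therefore present in {\it every} bilinear encoding.

It remains to count dimensions. The operator $w_k$ maps each eigenspace of $w_2$ onto the one whose eigenvalue is $\omega$ times as large. Thus $q$ is finite, and the eigenspaces come in groups of $q$ with equal dimension. The $k-3$ operators $w_j(w_2w_k)^{-1}$, $2<j<k$, commute with $w_2$ and again obey eq.~(\ref{u}). By induction on each eigenspace, $q^{d_x}$ divides $\dim E_0$. Adding the dimensions of $E_0,\dots,E_m$ proves (II).

On the square lattice the minimum is thus exactly $(m+1)q$ levels. The phase $e^{2\pi i/(m+1)}$ proposed in Ref.~\cite{Spe} requires $(m+1)^2$ levels, or $m+1$ of the original blocks.

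We now drop bilinearity. Let $q'$ be the order of $\omega^2$, so that $q'\ge q/2$.

{\it (III) On the $L\times L$ square lattice with $L\ge4r+3$, every encoding of range $r$ with at most $D$ levels per site satisfies}
\begin{equation}
D^{2(2r+1)^2}\ge\min\{q',\lfloor L/2\rfloor-r\}.
\label{low}
\end{equation}

The idea is that a loop can count the anyons inside it, although they may all have entered through one small gate. Refs.~\cite{Kim,Lev} use loops and open strings in a similar way to bound an entropy. Here the count is limited by the capacity of the gate for dense coding \cite{BW}.

Let $K$ be the right side of eq.~(\ref{low}); we may assume $K\ge2$. Put $\ell=K+2r+1$, and let $\gamma$ be the boundary of the rectangle $[1,\ell]\times[1,4r+3]$. Place a test particle at $(1,1)$, and $K-1$ particles on the middle row $2r+2$, in columns $\ell+1,\dots,\ell+K-1$. Move the first $n$ of these, one after another, $K$ steps to the left. Call the encoded state $\psi_n$, for $0\le n<K$. It has exactly $n$ particles inside $\gamma$.

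Let $R$ be the set of sites within distance $r$ of $\gamma$, and let $A$ be the square of $(2r+1)^2$ sites centered at $(\ell,2r+2)$. The hops just used act on $R$ only within $A$. The reduced states $\varrho_n$ of the $\psi_n$ on $R$ therefore all have the same restriction $\varsigma$ to $R\setminus A$.

In finite dimensions we may take each $U_e$ to be unitary. Their product $W$ around $\gamma$ acts on $R$, and $W\psi_n=\omega^{2n}\psi_n$. These $K$ eigenvalues are distinct. Hence $W$ has mutually orthogonal spectral projections $\Pi_n$ with ${\rm tr}\,\Pi_n\varrho_n=1$.

Let $D_A$ be the dimension of the Hilbert space of $A$. Averaging $\varrho_n$ over conjugation by the $D_A^2$ Weyl operators on $A$ gives $1_A\otimes\varsigma/D_A$. One term of this average is $\varrho_n/D_A^2$, so that $\varrho_n\le D_A\,1_A\otimes\varsigma$. Therefore
\begin{equation}
\sum_{n=0}^{K-1}{\rm tr}\,\Pi_n\varrho_n\le D_A\,{\rm tr}(1_A\otimes\varsigma)=D_A^2.
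\label{dense}
\end{equation}
The left side is $K$ and $D_A\le D^{(2r+1)^2}$, which proves (III). For irrational $\theta/\pi$, no fixed $r$ and $D$ can serve for all $L$.

The bound survives errors. Take any $K$ with $2\le K\le\lfloor L/2\rfloor-r$, and suppose that $\delta=\min_{0<j<K}|\omega^{2j}-1|$ is positive. If the two hopping relations in eq.~(\ref{enc}) hold up to $\epsilon$ in norm, then
\begin{equation}
\epsilon\le\frac{\delta}{100(K+r)}\quad\Longrightarrow\quad D^{2(2r+1)^2}\ge\frac{3K}{4}.
\label{rob}
\end{equation}
To prove this, note that every hop used above has $\mu=1$. With $\phi=U_e^\dagger\psi'$, both $|\hat t_e|\psi-\phi$ and $|\hat t_e|\phi-\psi$ have norm at most $\epsilon$. Their difference is $(|\hat t_e|+1)(\psi-\phi)$, so eq.~(\ref{pol}) holds up to $2\epsilon$.

Let $\Pi_n$ now project on the eigenvalues of $W$ at distance less than $\delta/2$ from $\omega^{2n}$. Since $\gamma$ has length $2K+12r+4$,
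\begin{equation}
\|(1-\Pi_n)\psi_n\|\le4\epsilon(2K+12r+4)/\delta.
\end{equation}
Also, up to a phase, $\psi_n$ is within $2\epsilon K^2$ of the state obtained by applying the $U_e$ on the middle row to $\psi_0$. The pigeonhole principle gives $\delta\le2\pi/K$, so these two errors sum to at most $48(K+r)\epsilon/\delta<1/2$. The transported states have exactly the same restriction to $R\setminus A$, and each contributes at least $3/4$ to the sum in eq.~(\ref{dense}). This gives eq.~(\ref{rob}).

For transcendental $\omega$, no exact encoding of range $r$ with finite $D$ exists at all once $L\ge12r+13$. To see this, let $\gamma$ be a square of side $8r+8$ with a margin of $2r+2$ around it. Put a test particle on $\gamma$. Let $\psi_0$ have a second particle on the outer rim of the margin, and let $\psi_1$ have it at the center. For each edge $e$ of $\gamma$, the second particle can be moved between these positions while staying more than $2r$ away from $e$, by crossing the left or the right side of $\gamma$. When the test particle reaches $e$, the two states therefore agree on the sites where $U_e$ acts.

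Regard these agreements, unitarity, normalization, $W\psi_0=\psi_0$ and $W\psi_1=\lambda\psi_1$ as equations for $(U_e,\psi_0,\psi_1,\lambda)$. They are polynomial, with integer coefficients, in the real and imaginary parts. Along any smooth curve of solutions,
\begin{equation}
\frac{d\lambda}{\lambda}=\sum_{e\in\gamma}\big(\langle U_e^\dagger dU_e\rangle_1-\langle U_e^\dagger dU_e\rangle_0\big)=0,
\end{equation}
where the expectations are taken when the test particle reaches $e$. A similar cancellation underlies the lattice invariants of Ref.~\cite{Kob}. A real algebraic set has finitely many components, each connected by piecewise smooth curves \cite{BCR}, so $\lambda$ takes finitely many values. By the Tarski--Seidenberg theorem this finite set is defined over the rationals. Hence $\lambda=\omega^2$ is algebraic.

We turn to the sharpness of (III), first in its dependence on the range.

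{\it (IV) On the $L\times L$ square lattice with the lead at a corner and $L$ a multiple of $r+1$, an encoding of range $r$ with $D$ levels per site exists whenever $D\ge m+1$ and}
\begin{equation}
(r+1)^2\Big\lfloor\log_2\frac{D}{m+1}\Big\rfloor\ge4\lceil\log_2q\rceil.
\label{up}
\end{equation}

Cut the lattice into square cells of side $r+1$. Form a subgraph $G'$ from the lead, a path through all the sites of each cell, and one edge between each pair of adjacent cells. At most four sites in a cell have degree above two in $G'$, and none has degree above four. Applied to $G'$, (I) thus needs at most four qudits per cell. By eq.~(\ref{up}) they can be stored in qubits spread over that cell.

The ends of any lattice edge $e$ are joined by a path in $G'$ within the one or two cells containing them. This path and $e$ can enclose only particles parked at sites of those cells. So $\tau_e$ is the product of the $\tau$'s along the path, times a phase depending on the occupations of those cells. Replacing each $\tau$ by $T$ and including the amplitude gives $\hat t_e$. It changes only the occupations at the ends of $e$, and it has range $r$. This proves (IV).

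For fixed $m$, $D\ge2(m+1)$ and large lattices, (III) and (IV) agree up to a constant factor: the cost $(r+1)^2\log D$ is of order $\log q$. For example, hard-core anyons on two qubits per site have optimal range of order $\sqrt{\log q}$.

The same results fix the cost of approximating an irrational phase. For almost every $\theta$ the Borel--Cantelli lemma gives $\delta\ge c(\theta)K^{-2}$. If $\epsilon$ is a fixed inverse power of $L$, take $K$ to be a small power of $L$. Then either $r>K$ or eq.~(\ref{rob}) applies, and $(r+1)^2\log D$ is at least of order $\log L$. Conversely, rounding $\theta$ to a multiple of $2\pi/q$ changes each $t_e$ by $O(m^2L^2/q)$. Taking $q$ to be a power of $L$ in (IV) shows that order $\log L$ suffices.

At range zero (III) gives only $D\ge\sqrt{q/2}$, whereas (II) gives $(m+1)q$. The square root is not an artifact of the proof. Consider a connected patch of triangles of the kagome lattice. Put the lead at a site belonging to only one triangle, and park the particles outside the triangles.

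{\it (V) If $q=p^2$, the kagome patch has an encoding of range zero with $(m+1)p$ levels per site. On a large enough patch, every encoding of range zero needs at least $p/\sqrt2$ levels on some site.}

The lower bound is the proof of (III), with $\gamma$ a parallelogram formed from straight lines of the lattice. A further line, parallel to two of its sides, enters it through a single site.

For the construction, replace each triangle by three edges meeting at a new center $w$. A kagome hop is the same as two hops through an empty center, since the detour encloses no parked particle. In the new graph only the centers need operators $u_2,u_3$. We realize them on two digits $\nu_2,\nu_3\in\{0,\dots,p-1\}$, added modulo $p$:
\begin{align}
u_2|\nu_2,\nu_3\rangle&=\omega^{\nu_3}|\nu_2+1,\nu_3\rangle,\nonumber\\
u_3|\nu_2,\nu_3\rangle&=\omega^{-p\nu_2\delta_{\nu_3,p-1}}|\nu_2,\nu_3+1\rangle.
\end{align}
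Since $\omega^{p^2}=1$, these obey $u_2u_3=\omega u_3u_2$, which is all that the proof of (I) requires. The phase attached to the carry is like that of a twisted ${\bf Z}_p$ gauge theory, where anyons of order $p^2$ are known to occur \cite{DW,TQD}.

Define $\nu_1=-\nu_2-\nu_3-\eta_w$ modulo $p$. A hop out of $w$ along its $j$th edge raises $\nu_j$ by one and leaves the other two digits alone. Write $\nu_x^w$ for the digit of the edge from $w$ to $x$. If $x$ lies in two triangles $w$ and $w'$, every hop conserves
\begin{equation}
Q_x=\nu_x^w+\nu_x^{w'}-\eta_x\pmod p.
\end{equation}
We may therefore choose the vector $v$ in eq.~(\ref{V}) to have definite values of all the $Q_x$. Then $\eta_x$ and either digit at $x$ determine the other digit. On states with empty centers, keeping only $\eta_x$ and one digit at each site is thus an isometric relabeling, and it uses $(m+1)p$ levels.

A hop from $y$ to $x$ through $w$ changes only the data kept at $x$ and $y$. Its phase depends on $\eta_x$, $\eta_y$ and the three digits of $w$. These digits sum to zero, so the two known at $x$ and $y$ determine the third. The hop is therefore a two-site operator, which proves (V).

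To conclude, we have built many-mode creation, annihilation and local hopping operators for excluding particles with true braid statistics out of bosonic oscillators. The maximum occupation and the exchange phase can be chosen independently, so the relation $\theta=2\pi/(m+1)$ of Ref.~\cite{Spe} is one choice among many. What ties exclusion to fractional statistics is the cutoff on the underlying bosons. Finitely many levels and a finite range force $\theta/\pi$ to be rational, and they limit its denominator as in eqs.~(\ref{low}) and (\ref{up}).

Our exclusion rule, like that of Refs.~\cite{KN,Spe}, is a cap on each occupation. We have not realized Haldane's linear counting of states. Nor can the plane be dispensed with, since on a three-connected nonplanar graph such as the cubic lattice an abelian exchange phase must be $\pm1$ \cite{HKRS}. Finally, the constants in (III) and (IV) do not match. We do not know whether order $\sqrt q$ levels suffice at range zero on the square lattice, or on the kagome lattice when $q$ is prime. A negative answer for primes would mean that the cost of an anyon depends on the factorization of $q$ as well as on its size.

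\end{document}
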